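\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\Mmod}{\mbox{$\cM$-mod}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Model structures on diagrams by attaching one cell at each object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a diagram of model categories and left Quillen functors.
Greenlees and Shipley showed that the diagrams $X$ with $X(s)$ in $\cM(s)$ have a projective model structure when the shape is direct, and an injective one when it is inverse. We give a short proof, including the description of the (trivial) cofibrations by latching maps and its dual.

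The proof uses a single construction, which visits each object of the shape once and attaches a free diagram there. This supplies the factorizations, the lifts and the latching criterion. The model category axioms are verified without latching objects, and nothing is assumed about smallness or cofibrant generation.
\end{abstract}

\maketitle

\section{Introduction}

A module over a diagram of rings has its entries in different categories, one for each ring. To do homotopy theory with such objects, Greenlees and Shipley \cite[Theorem 3.1]{GS} construct diagram-projective and diagram-injective model structures for any diagram of model categories of direct or inverse shape. Their results on change of shape are then obtained by cellularizing these structures. Our aim is to give a simpler proof of their theorem in its full generality (Theorem \ref{thm:main}): the model categories are arbitrary, and the shape may have parallel arrows and degrees in any ordinal.

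\subsection{Motivation}
The proof in \cite{GS} adapts the one given by Hovey \cite[5.1.3]{Hovey} for a single model category, which goes back to Reedy and Kan. It defines cofibrations by latching maps and then has four tasks. One transfinite induction builds lifts, and a second builds factorizations. Next, the latching functors are shown to carry maps satisfying the latching conditions to (trivial) cofibrations. This feeds a third induction, which identifies the cofibrations that are weak equivalences. The streamlined accounts of Riehl and Verity \cite{RV} and of Shulman \cite{Shulman} also rest on the homotopical behaviour of latching functors; see Remark \ref{rem:earlier}.

We replace the four tasks by one construction. Attaching a free diagram at $s$ lets us replace the entry $X(s)$ by the middle term of any factorization of $X(s)\to Y(s)$. Over a direct category this disturbs only later entries. So if we treat the objects in order, each entry is put right once and stays right. Different factorizations of the entries give the different parts of the theorem: the two model category factorizations give the axioms, and the factorization whose second map is the identity shows that the latching criterion is sufficient. No homotopical property of the latching functors is needed.

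\subsection{Organization}
Section \ref{sec:diagrams} fixes the setting and describes free diagrams. Section \ref{sec:model} states and proves the theorem, and closes with remarks on earlier work. The only results quoted in the proof are the elementary facts about lifting properties recalled in Appendix \ref{app:lifting}.

\section{Diagrams of model categories}\label{sec:diagrams}

As in \cite{Hovey}, model categories have all small limits and colimits. Their factorizations may be required to be functorial or not; the proof applies with either convention.

\subsection{The setting}
A {\em diagram of model categories} $\cM$ on a small category $\bfD$ consists of model categories $\cM(s)$ and, for each arrow $a:s\to t$, a left Quillen functor $a_*:\cM(s)\to\cM(t)$ with right adjoint $a^*$. We require $\id_*=\id$ and coherent isomorphisms $b_*a_*\cong(ba)_*$, which we omit from the notation. The basic example is a diagram of rings $R$, with $\cM(s)$ the differential graded $R(s)$-modules and $a_*=R(t)\otimes_{R(s)}(-)$.

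An {\em $\cM$-diagram} $X$ has entries $X(s)$ in $\cM(s)$ and structure maps $a_*X(s)\to X(t)$ respecting identities and composition. Equivalently, it has structure maps $X(s)\to a^*X(t)$. We write $\Mmod$ for the category of $\cM$-diagrams. It has all small colimits and limits, formed objectwise. For colimits use the first form of the structure maps, since $a_*$ preserves colimits; for limits use the second, since $a^*$ preserves limits.

\subsection{Free diagrams}
For $A$ in $\cM(s)$, define an $\cM$-diagram $F_sA$ by
\[ (F_sA)(t)=\coprod_{a:s\to t}a_*A, \]
where the structure map for $b:t\to u$ sends the summand indexed by $a$ to the one indexed by $ba$. A map $A\to X(s)$ extends uniquely from the summand indexed by $\id_s$ to a map $F_sA\to X$, given on the summand indexed by $a$ by $a_*A\to a_*X(s)\to X(t)$. Thus $F_s$ is left adjoint to evaluation at $s$.

\subsection{Direct shapes}
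The category $\bfD$ is {\em direct} if its objects have ordinal degrees which every non-identity arrow strictly raises. It is {\em inverse} if $\bfD^{\op}$ is direct. When $\bfD$ is direct, we order the objects by degree and well-order those of each degree. The objects may then be identified with the ordinals $s<\lambda$ for some $\lambda$, in such a way that every non-identity arrow $s\to t$ has $s<t$. Writing $\emptyset$ for initial objects, we obtain
\begin{equation}\label{eq:triangular}
(F_sA)(s)=A \qquad\mbox{and}\qquad (F_sA)(t)=\emptyset \quad\mbox{for } t<s.
\end{equation}

\section{Diagram-projective and diagram-injective model structures}\label{sec:model}

For direct and inverse $\bfD$ respectively, the {\em latching} and {\em matching objects} of $X$ at $s$ are
\[ L_sX=\colim_{a:t\to s,\ a\neq\id}a_*X(t)
\qquad\mbox{and}\qquad
M_sX=\lim_{a:s\to t,\ a\neq\id}a^*X(t). \]
The indexing categories are the full subcategories of $\bfD/s$ and $s/\bfD$ on the non-identity arrows. The structure maps of $X$ give natural maps $L_sX\to X(s)$ and $X(s)\to M_sX$.

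\begin{thm}[{\cite[Theorem 3.1]{GS}}]\label{thm:main}
Let $\cM$ be a diagram of model categories on $\bfD$.

(i) If $\bfD$ is direct, the objectwise weak equivalences and objectwise fibrations are the weak equivalences and fibrations of a model structure on $\Mmod$. A map $f:X\to Y$ is a (trivial) cofibration exactly when
\[ \ell_s(f):X(s)\amalg_{L_sX}L_sY\lra Y(s) \]
is a (trivial) cofibration in $\cM(s)$ for every $s$.

(ii) If $\bfD$ is inverse, the objectwise weak equivalences and objectwise cofibrations are the weak equivalences and cofibrations of a model structure on $\Mmod$. A map $f:X\to Y$ is a (trivial) fibration exactly when
\[ X(s)\lra Y(s)\times_{M_sY}M_sX \]
is a (trivial) fibration in $\cM(s)$ for every $s$.
\end{thm}

Part (ii) will follow by duality, so suppose $\bfD$ is direct. The next construction and lemma do not involve the model structures.

\begin{construction}\label{con}
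Given $f:X\to Y$, we build a chain
\[ X=X_0\lra X_1\lra\cdots\lra X_\lambda=Z \]
of $\cM$-diagrams over $Y$, taking colimits at limit ordinals. At step $s<\lambda$, put $A_s=X_s(s)$, choose any factorization
\[ A_s\stackrel{i_s}{\lra}B_s\stackrel{p_s}{\lra}Y(s) \]
of the map $X_s(s)\to Y(s)$, and form the pushout
\begin{equation}\label{eq:cell}
\begin{CD}
F_sA_s @>>> X_s\\
@V{F_si_s}VV @VVV\\
F_sB_s @>>> X_{s+1}
\end{CD}
\end{equation}
whose top edge is adjoint to the identity. The map $X_{s+1}\to Y$ is given by $X_s\to Y$ and the adjoint of $p_s$. The result is a factorization
$X\stackrel{j}{\lra}Z\stackrel{p}{\lra}Y$ of $f$.
\end{construction}

The chosen maps can be read off from the result.

\begin{lemma}\label{lem}
For every $s$ there are isomorphisms of arrows
\[ \mbox{\rm(a)}\quad p(s)\cong p_s, \qquad\qquad \mbox{\rm(b)}\quad \ell_s(j)\cong i_s. \]
\end{lemma}

\begin{proof}
(a) Evaluate \eqref{eq:cell} using \eqref{eq:triangular}. At $t<s$ the left edge is $\emptyset\to\emptyset$, so the right edge is an isomorphism. At $s$ the top edge is the identity, so the right edge is $i_s$. Thus step $s$ changes the entry at $s$ from $A_s$ to $B_s$, and that entry is constant along the rest of the chain. Hence $X_s(s)\to Z(s)\to Y(s)$ is the chosen factorization. We see also that $X_s\to Z$ is an isomorphism at every $t<s$.

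(b) Write $j_r:X\to X_r$ for the maps in the chain. The map $X_s\to Z$ gives a commutative square
\[
\begin{CD}
X(s)\amalg_{L_sX}L_sX_s @>{\ell_s(j_s)}>> X_s(s)\\
@V{\cong}VV @VV{i_s}V\\
X(s)\amalg_{L_sX}L_sZ @>{\ell_s(j)}>> Z(s).
\end{CD}
\]
Its left edge is invertible because $L_s$ involves only the entries at $t<s$. It therefore suffices to show that $j_s$ lies in the class $\mathcal{I}$ of arrows $g$ for which $\ell_s(g)$ is invertible.

The class $\mathcal{I}$ contains the identities. It is closed under colimits in the arrow category of $\Mmod$, because evaluation and $L_s$ preserve colimits, and hence so does $\ell_s$. It also contains $\emptyset\to F_rA$ for $r<s$; that is, $L_sF_rA\to(F_rA)(s)$ is invertible. Indeed, a map $L_sF_rA\to T$ is a family
\[ u_{a,b}:(ab)_*A\lra T \qquad (r\stackrel{b}{\lra}t\stackrel{a}{\lra}s,\quad a\neq\id) \]
satisfying $u_{ac,b}=u_{a,cb}$. This condition says precisely that $u_{a,b}=u_{ab,\id}$ depends only on $ab$. As $r\neq s$, every arrow $r\to s$ occurs as such a composite, so these families are the maps $(F_rA)(s)\to T$.

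Now $j_0$ is an identity, $j_{r+1}$ is the pushout of arrows
\[ j_r\longleftarrow(\emptyset\to F_rA_r)\lra(\emptyset\to F_rB_r), \]
and $j_r=\colim_{q<r}j_q$ at limit ordinals. So $j_r$ lies in $\mathcal{I}$ for all $r\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), define weak equivalences and fibrations objectwise, and define cofibrations by the left lifting property against trivial fibrations. The two-out-of-three axiom, the retract axiom and one lifting axiom hold at once. We make two observations about Construction \ref{con}, using Proposition \ref{prop:lifting}(1).

\begin{enumerate}
\item[(A)] {\em If every $i_s$ is a cofibration, then $j$ is a cofibration.}
By adjunction each $F_si_s$ lifts against trivial fibrations, and $j$ is a transfinite composite of pushouts of these maps.

\item[(B)] {\em If every $i_s$ is a trivial cofibration, then $j$ lifts against all fibrations and is a weak equivalence.}
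The lifting property follows as in (A). Each $j(t)$ is a transfinite composite of pushouts of the maps $\coprod_{a:s\to t}a_*i_s$, so it is a trivial cofibration because the $a_*$ are left Quillen.
\end{enumerate}

\smallskip
\noindent{\em Factorization.}
At every step take $(i_s,p_s)$ to be a cofibration and a trivial fibration, or at every step take a trivial cofibration and a fibration. By (A), (B) and Lemma \ref{lem}(a), the resulting factorization $f=pj$ is of the same kind. It is functorial in $f$ if the factorizations in the $\cM(s)$ are functorial.

\smallskip
\noindent{\em Lifting.}
Let $f$ be a trivial cofibration, and factor it as $pj$ in the second way. The fibration $p$ is trivial by two-out-of-three, so $f$ is a retract of $j$ by Proposition \ref{prop:lifting}(2). By (B), $f$ lifts against all fibrations. The model structure is now established.

\smallskip
\noindent{\em The latching criterion.}
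Let $f$ be a (trivial) cofibration. By the same retract argument, $f$ is a retract of a map $j$ constructed from (trivial) cofibrations $i_s$. By Lemma \ref{lem}(b), $\ell_s(f)$ is a retract of $\ell_s(j)\cong i_s$, and is therefore a (trivial) cofibration.

Conversely, suppose every $\ell_s(f)$ is a (trivial) cofibration. Run Construction \ref{con} with $B_s=Y(s)$ and $p_s=\id$. By Lemma \ref{lem}, $p$ is an isomorphism and $i_s\cong\ell_s(j)\cong\ell_s(f)$. So $f\cong j$ is a (trivial) cofibration by (A) or (B).

\smallskip
\noindent{\em The inverse case.}
For (ii), apply (i) to the direct category $\bfD^{\op}$, the model categories $\cM(s)^{\op}$ and the left Quillen functors $(a^*)^{\op}$. By the second form of the structure maps, the resulting category of diagrams is $(\Mmod)^{\op}$, and its latching objects are the $M_sX$. The opposite model structure is the one required.
\end{proof}

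\begin{remark}
The axioms in (i) were checked using only part (a) of Lemma \ref{lem}, so latching objects are needed only for the clause of the theorem that mentions them. The Quillen hypothesis was used once, in (B), and only to know that the $a_*$ preserve trivial cofibrations.
\end{remark}

\begin{remark}\label{rem:earlier}
The closest earlier argument is that of Riehl and Verity \cite[\S\S6--7]{RV}, for Reedy diagrams in a single model category. They present every map as a cell complex built from its relative latching maps, and for direct shapes the case $p_s=\id$ of Construction \ref{con} recovers that presentation. They derive it from a filtration of the hom functor, using weighted colimits and Leibniz constructions, and they build factorizations by a separate induction. The point here is that allowing arbitrary $p_s$ makes the cell presentation and the factorizations into one construction, for which that preparation is unnecessary.

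Shulman \cite{Shulman} obtains Reedy structures by repeated gluing along latching and matching functors, which must be shown to respect the structures already built. Cagne and Melli\`es \cite{CM} treat the inductive step using bifibrations. For varying model categories, the structures in Theorem \ref{thm:main} also appear in the earlier paper of H\"uttemann and R\"ondigs \cite[\S3]{HR}, which follows \cite{Hovey}. Versions over Reedy categories are due to Hirschowitz and Simpson \cite{HS} and Balzin \cite{Balzin}. We make no claim to simplify the general Reedy case, where \eqref{eq:triangular} fails.
\end{remark}

\begin{remark}
Defining cofibrations by lifting, attaching free cells and finishing with the retract argument is the pattern of Quillen's small object argument and Kan's transfer theorem \cite[11.3.2]{Hirschhorn}. There the cells come from generating sets, and smallness is needed to show that the process ends with a fibration. Here each cell is a whole factorization in $\cM(s)$, and \eqref{eq:triangular} takes the place of smallness. The formula for $F_s$ is standard, and the calculation of $L_sF_rA$ is an instance of the Yoneda lemma.
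\end{remark}

\appendix

\section{Lifting properties}\label{app:lifting}

We say that $f$ {\em lifts against} $p$ if it has the left lifting property with respect to $p$. The following facts were used above; see \cite[11.1.4]{Riehl} and \cite[1.1.9, 1.1.10]{Hovey}.

\begin{prop}\label{prop:lifting}
The following hold in any cocomplete category.
\begin{enumerate}
\item The maps that lift against a given class are closed under coproducts, pushouts along arbitrary maps, transfinite composites and retracts. In particular, this is true of the trivial cofibrations in a model category.
\item If $f=pj$ and $f$ lifts against $p$, then $f$ is a retract of $j$.
\end{enumerate}
\end{prop}

\end{document}
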